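# Making a smooth predictor monotone is computationally hard in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-stable Boolean functions and Lipschitz functions of a Gaussian vector can be learned in polynomial time, but the fitted function need not be monotone even when the best predictor is. We show that monotonicity cannot be restored efficiently, assuming that it is hard to detect a dense set of about $\sqrt n$ vertices planted in a sparse random hypergraph. Under this hypothesis, agnostic learning of either monotone class in dimension $d$, to constant accuracy and with a monotone output, takes time $2^{\Omega(d^\gamma)}$, where $\gamma$ may be taken arbitrarily close to $1/2$. The output may be any program that computes a monotone function. On the cube, this matches the exponent of the best algorithm for arbitrary monotone functions. In Gaussian space, it separates monotonicity from the Lipschitz constraint, which can be enforced in polynomial time. We also obtain a monotone function that is close to a small circuit but far from every small circuit computing a monotone function. We support the hypothesis with an unconditional lower bound for tests of degree $n^\gamma$.

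## 1 Introduction

### 1.1 Background

A predictor is often required to be non-decreasing in each of its $d$ arguments. Accuracy does not guarantee this, because accuracy concerns typical inputs and monotonicity concerns all of them. The usual remedy is to fit an unconstrained predictor and then correct it. In fixed dimension, rearrangement or isotonic regression on a grid does the job (Chernozhukov et al., 2009). In high dimension the grid is exponentially large, and the cost of correction becomes the main issue.

On the uniform cube, monotone Boolean functions can be learned in time $2^{\tilde O(\sqrt d)}$ at constant accuracy (Bshouty and Tamon, 1996). Lange et al. (2022) achieved this running time with a monotone output, and Lange and Vasilyan (2023) extended their result to agnostic learning. For arbitrary monotone functions, correction therefore costs no more than learning.

Smooth targets are much easier to learn. For noise-stable functions, polynomial regression takes polynomial time (Kalai et al., 2008), and the same holds for Lipschitz functions in Gaussian space. Lange et al. (2026) recently showed that a Lipschitz constraint can also be enforced in polynomial time, and suggested that their methods may extend to other geometric constraints. The corresponding question for monotonicity has remained open: *can smooth monotone functions be learned in polynomial time with a monotone output?* To our knowledge, nothing better than the general $2^{\tilde O(\sqrt d)}$ algorithm is known, and no superpolynomial lower bound has been given.

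### 1.2 Contribution and organization of the article

We answer the agnostic form of this question negatively, under an average-case hypothesis stated in Section 2.1.

1. We construct a random function that is nearly monotone and easy to evaluate. We prove that any procedure for making it exactly monotone detects a planted dense subhypergraph (Theorem 1).
2. We prove that low-degree tests cannot solve this detection problem, up to degree $n^\gamma$ for any $\gamma<1/2$ (Proposition 1).
3. We derive lower bounds in three special cases:
   - (a) agnostic learning of noise-stable monotone Boolean functions (Theorem 2);
   - (b) agnostic learning of monotone Lipschitz functions in Gaussian space (Theorem 3);
   - (c) approximation of one fixed monotone function, which also covers noiseless learning at a logarithmic cost in smoothness (Theorem 4).

Theorem 1 and Proposition 1 are unconditional, whereas Theorems 2–4 depend on the hypothesis. Proofs are in the appendices.

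### 1.3 Alternative sources of hardness

Known lower bounds for learning monotone functions, whether statistical (Blais et al., 2015) or cryptographic (Dachman-Soled et al., 2009), apply equally to learners with unconstrained output. They cannot apply to classes that are learnable in polynomial time. Cavalar et al. (2026) proved hardness of PAC learning when the output is a monotone circuit. We allow negations and restrict only the function that is computed.

Lower bounds for local monotonicity filters (Saks and Seshadhri, 2010; Awasthi et al., 2014) concern correctors that see a function through a limited number of queries. We borrow their principle that two comparable points can force inconsistent answers. Our corrector, however, receives a complete formula for the function, so the inconsistency must be hidden computationally.

## 2 Main results

### 2.1 Definitions and setup

Fix an even integer $a$. An instance of the *planted subhypergraph problem* with parameters $(n,m,s,\rho)$ is a list of $m$ edges in $[n]^a$. In the null model, the edges are independent and uniform. In the planted model, a uniform $s$-subset $S\subseteq[n]$ is drawn first. Each edge is then, independently, uniform on $S^a$ with probability $\rho$ and uniform on $[n]^a$ otherwise. The parameters are *admissible* if
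$$2^{a/2}n\le m\le 2^an,\qquad 2^{-a}\sqrt n\le s\le\sqrt n,\qquad \rho m\le 2as.$$
The *advantage* of a test is the difference between its acceptance probabilities in the two models. For $0<\gamma<1/2$, we consider the following statement.

**Hypothesis H($\gamma$).** *For infinitely many even $a$, and all sufficiently large $n$, no Boolean circuit of size $2^{n^\gamma}$ has advantage at least $1/3$ at admissible parameters.*

This is a variant of the unbalanced expansion assumption of Applebaum et al. (2010). It is also a bounded-degree analogue of the dense-versus-random conjectures of Bhaskara et al. (2010) and Chlamtáč et al. (2017). We do not know a reduction from those assumptions as they are stated. Section 2.3 gives direct evidence.

Throughout, $a$ is large and fixed, and the asymptotics are in an integer $\nu\to\infty$. The letter $C$ and the constants in $O(\cdot)$ are absolute, and bounds hold once $\nu$ is large in terms of $a$. Set
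$$\ell=a/2,\quad p=2^{-a},\quad R=p^{-2},\quad N=\ell R,\quad \theta=(1-p^2)^N,$$
$$r=p\nu,\quad M=\frac{r}{a\theta},\quad s=\lfloor\sqrt r/a^2\rfloor,\quad q=as.$$
Let $\mu_p$ be the product Bernoulli($p$) law on $\{0,1\}^\nu$, and let $|z|$ be the number of ones in $z$.

A *clause* is a list of $N$ ordered pairs from $[\nu]$. A pair $(i,j)$ is *lit* by $z$ if $z_i=z_j=1$. A clause is *dark* at $z$ if none of its pairs is lit. Darkness is thus a negated tribes condition in the sense of Ben-Or and Linial (1985). For a multiset $H$ of clauses, define
$$f_H(z)=\ell|z|+\#\{\text{clauses of }H\text{ that are dark at }z\}.$$
Let $\Lambda_0$ be the uniform measure of total mass $M$ on clauses. We call $H$ *null* if it is a Poisson process with intensity $\Lambda_0$.

Finally, let $(\Omega,\mu)$ be a partially ordered probability space with a map $\chi:\Omega\to\{0,1\}$ of mean $p$. We require that every point with $\chi=0$ lie below every point with $\chi=1$. Our two examples are the AND of $a$ uniform bits and the indicator that a standard normal variable exceeds its upper $p$-quantile. We apply $\chi$ coordinatewise on $\Omega^\nu$.

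### 2.2 Hardness of monotone correction

Consider a randomized procedure that assigns to each $H$ a function $h_H:\Omega^\nu\to\mathbb R$. We introduce three conditions:

**(A)** for every $H$, the function $h_H$ is monotone with probability at least $0.99$;

**(B)** if $H$ is null and $u\sim\mu^{\otimes\nu}$ is independent, then $P\{|h_H(u)-f_H(\chi(u))|>q/10\}\le0.01$;

**(C)** for each fixed $u$ and random seed, a Boolean circuit of size $T$ computes $h_H(u)$ from $H$ whenever $|H|\le2M$.

**Theorem 1.** *Let $a$ be large, and let $\nu$ be large in terms of $a$. If (A)–(C) hold, then a circuit of size polynomial in $T$ and $\nu$ has advantage at least $1/3$ at some admissible parameters with $r/2\le n\le\nu$.*

Condition (A) does not require monotonicity to be verifiable. Condition (B) asks for accuracy only at typical points and only for null $H$. The two conditions can be met together if computation is unrestricted, as Lemma 5 below implies.

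The construction rests on a comparison of degrees. A coordinate occurs in about $1/(p\theta)$ clauses. Switching it on matters to a clause only if its partner is on, which has probability $p$, and the clause is dark, which has probability about $\theta$. About one clause is therefore affected, and the slope $\ell$ almost always compensates.

We plant a set of coordinates, each lying in about $a^2$ extra clauses. Switching on the whole set then lowers $f_H$. Before the switch, the extra clauses at a coordinate are hidden among $1/p$ dark clauses. Afterwards, they are hidden among $1/\theta$ clauses in which that coordinate belongs to a lit pair. Both numbers are exponential in $a$.

To make this precise, take $V,Z\subseteq[\nu]$ and define a law $K(V,Z)$ on clauses as follows. Choose $\ell$ of the $N$ positions uniformly, and fill them with independent uniform pairs from $V^2$. Fill the other positions with independent uniform pairs from $[\nu]^2\setminus Z^2$.

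Now draw $x\sim\mu_p$ and a uniform $s$-subset $S$ of its zeros. We ignore the negligible event that there are fewer than $s$ zeros. Obtain $y$ from $x$ by switching on $S$, and write $X,Y$ for the supports of $x,y$. Given these, let $H^\dagger$ be a Poisson process with intensity $\Lambda_0+qK(S,Y)$.

We prove Theorem 1 through three lemmas. The first says that $x\le y$ is a substantial violation of monotonicity.

**Lemma 1.** *With probability $1-o(1)$, we have $f_{H^\dagger}(x)-f_{H^\dagger}(y)>q/5$.*

The other two say that each endpoint, seen without the other, looks typical unless the planted problem can be solved. Call a random pair $(H,z)$ *simulable* if there is a randomized procedure with the following properties.

- It draws parameters $(n,m,s,\rho)$ that, with probability $1-o(1)$, are admissible and satisfy $r/2\le n\le\nu$. It then reads an instance and outputs a pair $(H',z')$.
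- On a planted instance, the output is within $O(1/a)$ of $(H,z)$ in total variation.
- On a null instance, the output is within $O(a^{-1/2})$ of a null multiset paired with an independent draw from $\mu_p$.
- Once the procedure's own randomness is fixed, $z'$ is fixed, and $H'$ is computed from the instance by a circuit of size polynomial in $\nu+|H'|$.

**Lemma 2.** *The pair $(H^\dagger,y)$ is simulable.*

**Lemma 3.** *The pair $(H^\dagger,x)$ is simulable.*

A monotone function must disagree with $f_{H^\dagger}$ at one of the two endpoints, and that disagreement supplies the test. The details are in Appendix A.

### 2.3 Evidence for the hypothesis

Say that a statistic has *degree at most $D$* if it is a sum of functions that each depend on at most $D$ edges. This covers all degree-$D$ polynomials in the adjacency tensor. Subscripts $0$ and $1$ refer to the null and planted models.

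**Proposition 1.** *Fix $\gamma<1/2$, and let $a$ be large in terms of $\gamma$. For large $n$ and all admissible parameters, there is an event $\mathcal G$ of planted probability $1-o(1)$ such that every statistic $\varphi$ of degree at most $n^\gamma$ satisfies*
$$|E_1(\varphi\mid\mathcal G)-E_0\varphi|\le2^{-a/10}\,\mathrm{sd}_0(\varphi).$$

The proof, in Appendix B, adapts the conditional low-degree calculation of Dhawan et al. (2023), who treated polynomial densities and degree $n^{o(1)}$. Such a bound is evidence for H($\gamma$), not a proof of it.

## 3 Consequences for proper learning

Let $\mathcal C$ be a class of monotone functions on a probability space. A *monotone $\varepsilon$-learner for $\mathcal C$* receives random examples of an arbitrary label function $F$ with values in $[-1,1]$. With probability at least $1-\varepsilon$, it outputs a program computing a monotone function $h$ such that
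$$E|h-F|\le\inf_{g\in\mathcal C}E|g-F|+\varepsilon.$$
The function $h$ need not belong to $\mathcal C$. For Boolean classes, $F$ and $h$ take values in $\{0,1\}$. Running time includes one evaluation of $h$, and real inputs are read to finite precision. Our bounds hold even if the learner may query $F$ or is given a polynomial-size circuit for it.

To apply Theorem 1, we need a smooth monotone function close to $f_H$. Write $D_j\varphi$ for the increment of $\varphi$ as $z_j$ goes from $0$ to $1$. Write $t_-=\max(-t,0)$, and let $\|\cdot\|$ be the norm of $L^2(\mu_p)$.

**Lemma 4.** *There is an order-preserving, $L^2$-nonexpansive map $\varphi\mapsto\varphi^*$ such that $\varphi^*$ is monotone, $\|D_j\varphi^*\|\le\|D_j\varphi\|$ for every $j$, and*
$$\|\varphi-\varphi^*\|^2\le p(1-p)\sum_j\|(D_j\varphi)_-\|^2.$$

This is a directed Poincaré inequality of the kind proved by Ferreira Pinto (2024) and Fei and Ferreira Pinto (2025). We include a proof because we need the biased measure and the additional properties. It corrects one coordinate at a time, as in Goldreich et al. (2000). Each step uses the two-point case of the facts that isotonic regression preserves order and does not increase distances (Robertson et al., 1988; Westling et al., 2020, proof of Theorem 1).

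**Lemma 5.** *Let $G_H=(f_H-|\cdot|)^*+|\cdot|$ and $t_0=\ell r+r/a$. For every $H$, the function $G_H$ is monotone. For $z\sim\mu_p$, all $t$ and all $\xi>0$, it satisfies*
$$P\{|G_H(z)-t|\le\xi\}\le C(\xi+1)/\sqrt r.\tag{1}$$
*If $H$ is null and independent of $z$, then*
$$E\|f_H-G_H\|^2\le Ce^{-\ell}r,\qquad E\sum_jp\|D_jG_H\|^2\le Ca^2r,\tag{2}$$
$$P\{|f_H(z)-t_0|>a^2\sqrt r\}=O(a^{-2}).\tag{3}$$

Both lemmas are proved in Appendix C, and the next three theorems in Appendix D.

### 3.1 Special case I: noise-stable Boolean functions

Let $\mathrm{NS}_\delta(F)$ be the probability that $F$ changes when each bit of a uniform input is flipped independently with probability $\delta$. Let $\mathcal S_A$ be the class of monotone $F:\{0,1\}^d\to\{0,1\}$ with $\mathrm{NS}_\delta(F)\le A\delta^{1/3}$ for all $\delta\in(0,1/2]$. For fixed $A$ and $\varepsilon$, polynomial regression learns this class agnostically in polynomial time.

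**Theorem 2.** *Under H($\gamma$), there are constants $A,\varepsilon,\beta>0$ such that every monotone $\varepsilon$-learner for $\mathcal S_A$ takes time at least $2^{\beta d^\gamma}$ for infinitely many $d$.*

The algorithm of Lange and Vasilyan (2023) is such a learner and runs in time $2^{\tilde O(\sqrt d/\varepsilon)}$. If H($\gamma$) holds for all $\gamma<1/2$, no exponent smaller than $1/2$ works for all fixed $A$ and $\varepsilon$. If the planted problem is only assumed hard for polynomial-size circuits, the same proof rules out polynomial time.

### 3.2 Special case II: Lipschitz functions in Gaussian space

Let $\mathcal L$ be the class of monotone functions on $\mathbb R^d$ that are $1$-Lipschitz in the Euclidean norm. Inputs are standard Gaussian.

**Theorem 3.** *Under H($\gamma$), there are constants $\varepsilon,\beta>0$ such that every monotone $\varepsilon$-learner for $\mathcal L$ takes time at least $2^{\beta d^\gamma}$ for all large $d$.*

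The output is not required to be Lipschitz. If it is required to be Lipschitz instead of monotone, polynomial time suffices (Lange et al., 2026).

### 3.3 Special case III: a single monotone target

Encoding $H$ in the input gives a lower bound on the size of the output itself.

**Theorem 4.** *Under H($\gamma$), there are constants $A,\varepsilon,\beta>0$ and, for infinitely many $d$, a monotone $F:\{0,1\}^d\to\{0,1\}$ such that:*

*(i) $\mathrm{NS}_\delta(F)\le A(\delta\log d)^{1/3}$ for all $\delta\in(0,1/2]$;*

*(ii) a polynomial-size circuit agrees with $F$ outside a fraction $\varepsilon/100$ of the cube;*

*(iii) every circuit that computes a monotone function and agrees with $F$ outside a fraction $\varepsilon$ has size at least $2^{d^\beta}$.*

Functions satisfying (i) are learnable to any fixed accuracy in time $d^{O(\log d)}$. By (iii), a monotone output cannot be produced in quasi-polynomial time, even from noiseless labels.

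## 4 Discussion

Under H($\gamma$), smoothness makes a monotone function easy to learn but does not make a monotone predictor easy to find. The obstruction is a pair of points that differ in about $\sqrt d$ coordinates, each of which is computationally indistinguishable from a typical point.

Two questions remain. First, it would be preferable to derive H($\gamma$) from a more established assumption. Second, the labels in Theorems 2 and 3 are close to the class without belonging to it. Theorem 4 removes this noise at the cost of a factor $\log d$ in the stability bound. We have not settled noiseless learning with a dimension-free stability bound.

## Appendix A: Proof of Theorem 1

We use two standard bounds for Poisson processes with finite intensities $\Lambda$ and $\Lambda'$. Their total variation distance is at most the mass of $|\Lambda-\Lambda'|$. If $\Lambda'=g\Lambda$, it is also at most
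$$\Big(\int(g-1)^2\,d\Lambda\Big)^{1/2}.\tag{4}$$
The second bound follows from Pinsker's inequality, since the relative entropy is $\int(g\log g-g+1)\,d\Lambda\le\int(g-1)^2\,d\Lambda$.

**Proof of Lemma 1.** Every clause that is dark at $y$ is dark at $x$. A clause drawn from $K(S,Y)$ is dark at $x$ but not at $y$. The number $Q$ of these added clauses is Poisson with mean $q$, and
$$f_{H^\dagger}(x)-f_{H^\dagger}(y)\ge Q-\ell s=Q-q/2.$$
Since $q\to\infty$, the claim follows. ∎

**Proof of Lemma 2.** The probability of $(x,S)$ depends only on $|x|$. Hence, given $y$, the set $S$ is a uniform $s$-subset of $Y$. Also, $y$ is uniform given its weight, and that weight is a binomial variable plus $s$. Shifting a unimodal integer law by one moves it in total variation by its largest atom. Thus $y$ is within $Cs/\sqrt r=O(a^{-2})$ of $\mu_p$.

The procedure draws $y$ from this shifted law. Put $p_y=|y|/\nu$ and
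$$\kappa=M\binom N\ell p_y^{2\ell}(1-p_y^2)^{N-\ell}.$$
The restriction of $\Lambda_0$ to clauses with exactly $\ell$ pairs lit by $y$ is $\kappa K(Y,Y)$. Generate all other clauses directly from $\Lambda_0$.

Next, take $n=|Y|$, $m\sim\mathrm{Poisson}(\kappa+q)$ and $\rho=q/(\kappa+q)$, and identify $[n]$ with $Y$. Turn each edge of the instance into a clause by reading it as $\ell$ pairs and placing these at uniformly chosen positions. Fill the remaining positions uniformly from $[\nu]^2\setminus Y^2$.

Put $V=S$ for a planted instance and $V=Y$ for a null instance. Given $y$ and $V$, the output is a Poisson process with intensity $\Lambda_0+qK(V,Y)$. In the planted case, this gives exactly the law of $(H^\dagger,y)$. In the null case, (4) shows that the output multiset is within $q/\sqrt\kappa$ of a null multiset, conditionally on $y$.

With probability $1-o(1)$ we have $p_y=(1+o(1))p$, and then
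$$\kappa=(1+o(1))\,\frac ra\binom N\ell\frac{p^{2\ell}}{(1-p^2)^\ell}.$$
Use $(N-\ell)^\ell/\ell!\le\binom N\ell\le N^\ell/\ell!$ and $Np^2=\ell$. The factor following $r/a$ then lies between $\ell^\ell/\ell!\ge e^{\ell-1}/\sqrt\ell$ and $2e^\ell$. In particular, $\kappa\ge r$, so $q/\sqrt\kappa\le1/a$.

Moreover, $n=(1+o(1))r$, $m=(1+o(1))\kappa$, $\rho m=(1+o(1))q$ and $s=(1+o(1))\sqrt n/a^2$ with probability $1-o(1)$. Since $\sqrt2<\sqrt e<2$, the parameters are admissible for large $a$. ∎

**Proof of Lemma 3.** Draw $x\sim\mu_p$, and put
$$p_x=|x|/\nu,\qquad\kappa=M(1-p_x^2)^N,\qquad\tau=q/(R\kappa).$$
We may assume $p_x=(1+o(1))p$. Then $\kappa=(1+o(1))r/a$, so $q^2/\kappa\le2/a$ and $R\tau=o(1)$.

Call a list of $\ell$ pairs a *block*. Let $U$ be the law of a block of independent uniform pairs from $[\nu]^2\setminus X^2$. For $V\subseteq X^c$, let $U_V$ be the corresponding law for $V^2$. Then
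$$U=\omega U_{X^c}+(1-\omega)U',\qquad\omega=\Big(\frac{1-p_x}{1+p_x}\Big)^\ell\in[1/2,1],$$
for a probability law $U'$ determined by $x$.

Generate the clauses that are not dark at $x$ directly from $\Lambda_0$. Generate a further $\mathrm{Poisson}(\kappa(1+\tau)^R)$ clauses, each by concatenating $R$ blocks and permuting the $N$ pairs uniformly. The blocks are produced as follows. Mark each one independently with probability $(\omega+\tau)/(1+\tau)$, and draw the unmarked blocks from $U'$. Fill the marked blocks with the edges of an instance on vertex set $X^c$. Here $m$ is the number of marked blocks and $\rho=\tau/(\omega+\tau)$.

Put $V=S$ for a planted instance and $V=X^c$ for a null instance. Given $x$ and $V$, the blocks are independent with law $(U+\tau U_V)/(1+\tau)$. The dark clauses therefore form a Poisson process with intensity
$$\kappa\,\mathrm{Sym}\big[(U+\tau U_V)^{\otimes R}\big],\tag{5}$$
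where Sym averages over permutations of the pairs.

Expand (5) in powers of $\tau$. The constant term is the dark part of $\Lambda_0$, and the linear term is $qK(V,X)$. The remaining terms have total mass
$$\kappa\{(1+\tau)^R-1-R\tau\}\le\kappa(R\tau)^2=q^2/\kappa\le2/a.$$

In the planted case, the total variation distance between $K(S,X)$ and $K(S,Y)$ is at most
$$N\,\frac{|Y|^2-|X|^2}{\nu^2-|X|^2}\le\frac{3Nsr}{\nu^2}=\frac{3\ell s}{r}.$$
Multiplying by $q$ gives $O(a^{-2})$. The output intensity thus differs from $\Lambda_0+qK(S,Y)$ by mass $O(1/a)$, as required.

In the null case, $U_V\le2U$. Hence (5) has a density $g$ with respect to the dark part of $\Lambda_0$ satisfying $1\le g\le(1+2\tau)^R\le1+3R\tau$. By (4), the distance from a null multiset is at most $3q/\sqrt\kappa=O(a^{-1/2})$, conditionally on $x$.

Finally, with probability $1-o(1)$,
$$n=(1+o(1))(1-p)2^ar,\qquad m=(1+o(1))\,\omega4^ar/a,\qquad\rho m=(1+o(1))q.$$
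Thus $m/n$ is of order $2^a/a$, and $s/\sqrt n$ is of order $2^{-a/2}a^{-2}$. These parameters are admissible for large $a$. ∎

**Proof of Theorem 1.** Draw $u\in\Omega^\nu$ from $\mu^{\otimes\nu}$ conditioned on $\chi(u)=x$. Obtain $u'$ by redrawing the coordinates in $S$ conditionally on $\chi=1$. Then $u\le u'$. Given $(x,S,H^\dagger)$, the point $u'$ has law $\mu^{\otimes\nu}$ conditioned on $\chi(u')=y$.

Say that $h_H$ *errs* at a point if it differs there from $f_H\circ\chi$ by more than $q/10$. By (A) and Lemma 1, $h_{H^\dagger}$ errs at $u$ or at $u'$ with probability at least $0.99-o(1)$. It therefore errs at a particular one of them with probability at least $0.49$. Use the simulation of the corresponding endpoint.

Given the simulated pair $(H',z')$, draw a point of $\Omega^\nu$ conditioned on having image $z'$, and accept if $h_{H'}$ errs there. Reject if $|H'|>2M$ or if the parameters fall outside the required range. These exceptions have probability $o(1)$.

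On planted instances, this test accepts with probability at least $0.49-O(1/a)$. By (B), on null instances it accepts with probability at most $0.01+O(a^{-1/2})$. The difference exceeds $1/3$ for large $a$.

By averaging, we may fix all randomness other than the instance while keeping this advantage. This fixes admissible parameters, the evaluation point and the seed. Condition (C) then gives the required circuit. ∎

## Appendix B: Proof of Proposition 1

Put $D=\lfloor n^\gamma\rfloor$ and $\zeta=a/(2\log_2n)$. A list of $j$ edges has $t$ *repetitions* if it contains $aj-t$ distinct vertices. Its pattern of equalities is determined by $t$ pairs of slots, so there are at most $(a^2j^2)^t/t!$ such patterns. Using $j^k/k!\le e^j$ for every $k$, we obtain
$$w(j,t):=\frac{(a^2j^2)^t}{t!\,j!}\le(e^2a^2)^j(a^2j)^{(t-j)_+}.\tag{6}$$
Call the list *sparse* if $t-j\le\zeta j$. Let $I$ index the edges drawn from $S^a$ in the planted model. Let $\mathcal G$ be the event that every sublist of at most $D$ of these edges is sparse.

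We first bound $P(\mathcal G^c)$. For $j\le D$ and $k=t-j>\zeta j$, the expected number of sublists with $j$ edges and $t$ repetitions is at most
$$(\rho m)^jw(j,t)s^{-t}\le(2e^2a^3)^j(a^2D/s)^k.$$
Let $\eta=(1/2-\gamma)/4$. For large $n$, we have $a^2D/s\le n^{-2\eta}$. Since $j<k/\zeta$, for large $a$ we also have
$$(2e^2a^3)^j\le n^{2k\log_2(2e^2a^3)/a}\le n^{\eta k}.$$
Thus $P(\mathcal G^c)\le\sum_{k\ge1}(k/\zeta)n^{-\eta k}=o(1)$.

Given $I$ and the planted edges $(v_i)_{i\in I}$, the likelihood ratio at an edge list $(E_i)$ is $\prod_{i\in I}n^a1\{E_i=v_i\}$. Its orthogonal projection onto statistics of degree at most $D$ is
$$\sum_{J\subseteq I,\ |J|\le D}\ \prod_{i\in J}\big(n^a1\{E_i=v_i\}-1\big).$$
Let $\Gamma$ be the squared null norm of the average of this projection conditional on $\mathcal G$. For two independent copies of the planted data, each conditioned on $\mathcal G$,
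$$\Gamma=E\sum_{J\subseteq I\cap I',\ |J|\le D}\ \prod_{i\in J}\big(n^a1\{v_i=v_i'\}-1\big).$$

Bound each factor in absolute value by $n^a1\{v_i=v_i'\}+1$, and expand. All terms are now nonnegative. We may therefore remove the conditioning at a cost of $P(\mathcal G)^{-2}$, while retaining the requirement that the list on which agreement is imposed be sparse. The indices contributing the factor $1$ sum to at most $(1+\rho^2)^m$.

A given list with $j$ edges and $t$ repetitions has planted probability at most $(s/n)^{aj-t}s^{-aj}$. There are at most $n^{aj-t}(a^2j^2)^t/t!$ such lists. Consequently,
$$\Gamma\le\frac{e^{m\rho^2}}{P(\mathcal G)^2}\Big[1+\sum_{j=1}^D\ \sum_{t\le(1+\zeta)j}(m\rho^2)^jw(j,t)\,(n/s^2)^t\Big].$$

Admissibility gives $m\rho^2\le4a^22^{-a/2}s^2/n$ and $1\le n/s^2\le4^a$. By (6), each summand is at most
$$(4e^2a^42^{-a/2})^j(a^24^aD)^{\zeta j}\le(4e^2a^42^{-a/4})^j,$$
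because $a^24^aD\le\sqrt n$ for large $n$. There are at most $aj$ values of $t$ for each $j$. Hence
$$\Gamma-1\le O(a^52^{-a/4})+o(1)\le2^{-a/5}.$$
The averaged projection has null mean one, so the Cauchy–Schwarz inequality completes the proof. ∎

## Appendix C: Proofs of Lemmas 4 and 5

**Proof of Lemma 4.** Define $\Pi_j\varphi=\varphi+(z_j-p)(D_j\varphi)_-$. On an edge in direction $j$, with values $(\varphi_0,\varphi_1)$ and weighted mean $\bar\varphi=(1-p)\varphi_0+p\varphi_1$, this map returns
$$\big(\min(\varphi_0,\bar\varphi),\ \max(\varphi_1,\bar\varphi)\big).$$
The formula shows that $\Pi_j$ preserves order. It is also the weighted least-squares projection onto $\{\varphi_0\le\varphi_1\}$, so it is nonexpansive.

For $i\ne j$, apply these two facts to the restrictions of $\varphi$ to $z_i=0$ and $z_i=1$. They show that $\Pi_j$ preserves monotonicity in direction $i$ and does not increase $\|D_i\varphi\|$. In addition, $D_j\Pi_j\varphi=(D_j\varphi)_+$. Thus $\varphi^*=\Pi_\nu\cdots\Pi_1\varphi$ has all the stated properties except possibly the last.

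Let $\varphi^{(j)}=\Pi_j\cdots\Pi_1\varphi$, $g_j=(D_j\varphi^{(j-1)})_-$ and $v=p(1-p)$. The function $g_j$ does not depend on $z_j$, and $\langle D_j\varphi^{(j-1)},g_j\rangle=-\|g_j\|^2$. Therefore
$$\begin{aligned}\|\varphi^{(j)}-\varphi\|^2-\|\varphi^{(j-1)}-\varphi\|^2&=2v\langle D_j\varphi^{(j-1)}-D_j\varphi,g_j\rangle+v\|g_j\|^2\\&\le v\big\{2\langle(D_j\varphi)_-,g_j\rangle-\|g_j\|^2\big\}\le v\|(D_j\varphi)_-\|^2.\end{aligned}$$
Summing over $j$ finishes the proof. ∎

**Proof of Lemma 5.** Since $D_jG_H\ge1$ for every $j$, the set $\{t<G_H\le t+1\}$ is an antichain. By the LYM inequality, its measure is at most the largest atom of the Binomial$(\nu,p)$ law, which is at most $C/\sqrt r$. This proves (1).

We have $D_j(f_H-|\cdot|)=\ell-1-W_j$, where $W_j$ counts the clauses that cease to be dark when $z_j$ is switched on. Let $k$ be the number of ones outside coordinate $j$. Given $z$, the variable $W_j$ is Poisson with mean at most
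$$MN(2k+1)\nu^{-2}(1-k^2/\nu^2)^{N-1}.$$
When $k=(1+o(1))r$, this equals $(1+o(1))/(1-p^2)\le1.1$. For every $z$, the mean is at most $2NM/\nu$, which does not depend on $\nu$. It follows that
$$Ee^{W_j}\le e^{1.1(e-1)}+o(1)\le e^2.$$
Using $t_+^2\le e^t$, we obtain $E(\ell-1-W_j)_-^2\le e^{3-\ell}$ and $E(\ell-1-W_j)^2\le Ca^2$. Lemma 4 now gives (2).

Given $z$, the number of dark clauses is Poisson with mean $M(1-|z|^2/\nu^2)^N$. On the event $\big||z|-r\big|\le r^{2/3}$, which has probability $1-o(1)$, the mean value theorem shows that this mean is $r/a+O\big(\big||z|-r\big|\big)$. The second moment of $f_H(z)-t_0$ on that event is therefore $O(a^2r)$. Chebyshev's inequality gives (3). ∎

## Appendix D: Proofs of Theorems 2–4

Fix a sufficiently large $a$ for which the conclusion of H($\gamma$) holds. We use the following inequality repeatedly. Suppose that $(z_i,z_i')$ are independent exchangeable pairs of bits with correlations $\varrho_i\ge0$. Then, with norms taken under the law of $z$,
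$$E\{G(z)-G(z')\}^2\le\sum_iP(z_i\ne z_i')\,\|D_iG\|^2.\tag{7}$$
Indeed, in the orthonormal product basis the left side is $2\sum_J(1-\prod_{i\in J}\varrho_i)\hat G(J)^2$. Now use $1-\prod_{i\in J}\varrho_i\le\sum_{i\in J}(1-\varrho_i)$ and $P(z_i\ne z_i')=2(1-\varrho_i)\operatorname{Var}z_i$.

Call $H$ *good* if
$$\|f_H-G_H\|^2\le Cae^{-\ell}r\qquad\text{and}\qquad\sum_jp\|D_jG_H\|^2\le Ca^3r.$$
By (2) and Markov's inequality, a null $H$ is good with probability $1-O(1/a)$.

**Proof of Theorem 2.** Take $\Omega=\{0,1\}^a$, let $\chi$ be the AND function, and put $d=a\nu$ and $\varepsilon=a^{-4}$. Suppose that $H$ is good.

Under noise $\delta$, each coordinate of $\chi(u)$ changes with probability at most $2pa\delta$. By (1), (7) and Chebyshev's inequality, for all $t$ and $\xi>0$,
$$\mathrm{NS}_\delta\big(1\{G_H\circ\chi>t\}\big)\le\frac{C(\xi+1)}{\sqrt r}+\frac{Ca^4\delta r}{\xi^2}.$$
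For $\delta\ge r^{-3/2}$, the choice $\xi=\delta^{1/3}\sqrt r$ gives the bound $Ca^4\delta^{1/3}$. For smaller $\delta$, the probability that $\chi(u)$ changes at all is at most $2a\delta r\le2a\delta^{1/3}$. Every threshold of $G_H\circ\chi$ therefore belongs to $\mathcal S_A$ with $A=a^5$.

Similarly, taking $\xi=e^{-\ell/3}\sqrt r$ gives
$$P\big(1\{f_H>t\}\ne1\{G_H>t\}\big)\le\frac{C(\xi+1)}{\sqrt r}+\frac{\|f_H-G_H\|^2}{\xi^2}\le Cae^{-\ell/3}\le\frac{\varepsilon}{100}.\tag{8}$$

We now build a corrector from a learner. Let $L=\lceil10a^2\sqrt r/q\rceil\le11a^3$, and put $t_i=t_0+iq/10$ for $|i|\le L$. Given any $H$, run the learner on the labels $1\{f_H\circ\chi>t_i\}$ to obtain $h_i$. These labels are computable from $H$ in polynomial time. Set
$$h_H=t_{-L}+\frac q{10}\sum_{i=-L}^Lh_i.\tag{9}$$

All $h_i$ are monotone with probability at least $1-(2L+1)\varepsilon=1-O(1/a)$, which gives (A). If $H$ is good and every run succeeds, then (8) shows that each $h_i$ has error at most $2\varepsilon$. All $h_i$ are then correct outside a set of measure $O(1/a)$. At a point where all are correct and $|f_H\circ\chi-t_0|\le a^2\sqrt r$, we have $|h_H-f_H\circ\chi|\le q/10$. Together with (3), this gives (B).

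Condition (C) holds with a size polynomial in $d$ and the learner's running time. Theorem 1 and H($\gamma$) force this size to be $2^{\beta'd^\gamma}$ or more, for some $\beta'>0$ depending on $a$. The claim follows for all large $d$ divisible by $a$. ∎

**Proof of Theorem 3.** Take $\Omega=\mathbb R$ with the Gaussian threshold $\chi$, and put $d=\nu$. Let $\psi(t)$ be $(t-t_0)/(a^2\sqrt r)$ clipped to $[-1,1]$. For good $H$, let $g=\psi\circ G_H\circ\chi$.

Let $T_\varrho$ be the Ornstein–Uhlenbeck operator with correlation $\varrho\in(0,1)$, and put $\lambda=\sqrt{1-\varrho^2}$. The function $T_\varrho g$ is monotone. Since $|g|\le1$, Gaussian integration by parts bounds its gradient norm by $\varrho/\lambda$. Hence $\lambda T_\varrho g\in\mathcal L$.

For $\varrho$-correlated standard normal variables $\xi,\xi'$, Jensen's inequality and (7) give
$$E(T_\varrho g-g)^2\le Cp^{-1}P\{\chi(\xi)\ne\chi(\xi')\}.$$
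Choose $\varrho$, depending only on $a$, so that the right side is at most $e^{-\ell}$. The labels $F=\lambda\,\psi\circ f_H\circ\chi$ are then within $C\lambda e^{-\ell/2}$ of $\mathcal L$ in $L^1$. Put $\varepsilon=\lambda a^{-4}$, which exceeds this distance.

Given any $H$, run the learner on $F$ to obtain $h$, and set $h_H=t_0+a^2\sqrt r\,h/\lambda$. Condition (A) is immediate. For good $H$ and a successful run, the $L^1$ distance between $h_H$ and the clipped version of $f_H\circ\chi$ is at most $2\sqrt r/a^2$. Since $q=(1+o(1))\sqrt r/a$, Markov's inequality and (3) give (B). Condition (C) and the conclusion follow as in the preceding proof. ∎

**Proof of Theorem 4.** Use the AND function for $\chi$, and keep $\varepsilon=a^{-4}$. Let $k=\lceil(2N+2)\log_2\nu\rceil$. For each of the $\nu^{2N}$ clauses $c$, add $k$ uniform input bits. Put $\sigma_c=1$ if the integer they encode is among the largest $\lfloor2^kM/\nu^{2N}\rfloor$ possible values, and $\sigma_c=0$ otherwise. This is a monotone function of those bits. The total dimension is $d=a\nu+k\nu^{2N}$.

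Let $H(\sigma)=\{c:\sigma_c=1\}$. Comparing the Bernoulli and Poisson laws clause by clause shows that $H(\sigma)$ is within $o(1)$ of a null multiset in total variation. Thus (3) holds for it. The bounds (2) also hold, because their proof used only the estimate $Ee^W\le e^{(e-1)EW}$ conditionally on $z$. That estimate is valid for sums of independent Bernoulli variables.

Define $G(\sigma,z)=G_{H(\sigma)}(z)$. Adding a clause increases $f_H$ pointwise by an amount between $0$ and $1$. Since the map in Lemma 4 preserves order and is nonexpansive, $G$ is monotone in $\sigma$ and satisfies $\|D_cG\|\le1$.

Under noise $\delta$, we have $\sum_cP(\sigma_c\ne\sigma_c')\le2Mk\delta$. Hence (7) bounds the mean squared change of $G$ by $C_ak\delta r$, where $C_a$ depends only on $a$. Inequality (1) holds conditionally on $\sigma$. The argument in the proof of Theorem 2, with $k\delta$ in place of $\delta$, shows that each monotone function $F_i=1\{G>t_i\}$ satisfies (i). The argument for (8) shows that $F_i$ is within $\varepsilon/100$ of $1\{f_{H(\sigma)}>t_i\}$, which gives (ii).

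Suppose that each $F_i$, for $|i|\le L$, is within $\varepsilon$ of a monotone function computed by a circuit of size $T$. Given $H$, sample the added input bits conditionally on $H(\sigma)$ being the support of $H$. Substitute them into these circuits, and combine the results by (9). Condition (A) holds with probability one. Condition (B) follows as before, and (C) holds with a size polynomial in $T$ and $\nu$.

Theorem 1 and H($\gamma$) imply $T\ge2^{\beta'\nu^\gamma}$ for some $\beta'>0$. Since $d$ is polynomial in $\nu$, at least one $F_i$ satisfies (iii). ∎
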